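\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\tK}{\tilde K}
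\newcommand{\tP}{\tilde P}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\Zhu}{Zhu}

\begin{document}
\pagestyle{plain}
\title{Chiral equivariant cohomology of a point: generators, ideals and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral equivariant cohomology of a point is a conformal vertex algebra which extends the ring of characteristic classes of a compact Lie group $G$. For every simple $G$, we show that it has a largest graded ideal not containing the Virasoro class, and that the quotient is generated by the classical classes and one further class. We also find all ideals of the quotient. For $G=SU(2)$ the quotient is the whole algebra. In this case we prove both generation conjectures of Linshaw, give a minimal strong generating set, and classify the irreducible graded modules.
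\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equivariant cohomology of a point, for a compact connected Lie group $G$ with complexified Lie algebra $\fg$, is the polynomial ring $H^*_G(pt)=Sym(\fg^*)^G$. It is the cohomology of the basic subcomplex of the Weil algebra. Replacing the Weil algebra by the semi-infinite Weil complex, Lian and Linshaw \cite{LL} obtained a vertex algebra $\bH^*_G(\C)$, the {\it chiral point algebra}. It is graded by degree and by conformal weight, and its weight zero part is $H^*_G(pt)$. For simple $G$ it has a conformal vector $\bL$ of central charge zero \cite{LL}\cite{LLS}.

The main theorem of \cite{L} concerns $G=SU(2)$. It provides an injective linear map
$$\Psi:U(\fsl)\to \bH^*_{SU(2)}(\C),$$
such that $\Psi(x^ay^sh^t)$ has degree $4a-4s$ and weight $2s+t+2$, where $x,y,h$ is the standard basis of $\fsl$. Linshaw conjectured that the image of $\Psi$ and the generator $e$ of $H^*_{SU(2)}(pt)$ strongly generate the chiral point algebra. He also predicted that the two classes $e$ and $\Psi(y)$ already generate it as a vertex algebra.

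We prove a form of the second statement for every simple $G$. Among the graded ideals of $\bH^*_G(\C)$ which do not contain $\bL$ there is a largest one, which we call the {\it radical} $\cR_G$. Our first result, Theorem \ref{general}, says that $\bH^*_G(\C)/\cR_G$ is generated by $H^*_G(pt)$ and a single explicit class of degree $-4$ and weight $4$. Every nonzero ideal of this quotient contains all elements of positive weight. Neither the quotient nor $\bH^*_G(\C)$ has a finite strong generating set.

For $G=SU(2)$ the radical is zero (Theorem \ref{sutwo}), so $e$ and $\Psi(y)$ do generate. Our second result, Theorem \ref{strong}, is a sharp form of the strong generation conjecture: the classes
$$e,\qquad \Psi(y^s),\ \ \Psi(y^sh)\ \ (s\geq0),\qquad \Psi(yh^2)$$
form a {\it minimal} strong generating set. Their weights are $0,2,3,4,5,6,6,7,8,\dots$, with one repetition. Our third result, Theorem \ref{zhu}, gives the linear map $\Psi$ a multiplicative meaning. There is a homomorphism from the Zhu algebra of $\bH^*_{SU(2)}(\C)$ to $U(\fsl)$, which takes the image of $\Psi$ bijectively onto the ideal generated by $\Omega=xy+yx+\frac12h^2+\frac38$. The nontrivial irreducible graded modules of the chiral point algebra correspond to the irreducible weight modules of $\fsl$ on which $\Omega\neq0$.

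The basic complex is hard to describe, so we work instead in the relative semi-infinite cohomology $\cV$ of the $\beta\gamma$ system on $\fg$. This is the chiral algebra of $N=4$ super Yang--Mills theory, and the operators we use come from its small $N=4$ superconformal structure \cite{BLL}. Its outer action of $\fsl$, which we recover along the way, is due to Beem and Garner \cite{BG}, following \cite{FGZ}. For $SU(n)$, strong generators of $\cV$ itself were found by He \cite{He}; we do not use that result. Our method is to pass to leading terms at a regular semisimple element, where $\cV$ becomes a free field algebra, and then to show that there is no torsion over $H^*_G(pt)$. This strategy is modelled on the theorem of Levasseur and Stafford on generators of Weyl group invariant differential operators \cite{LS}. For the localization of BRST reductions over an invariant theory quotient, see also \cite{ADS}.

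We do not determine $\cR_G$ when $G$ has rank at least two. In particular, we leave open whether $\bH^*_G(\C)$ itself is then finitely generated.

\section{Vertex algebras}

We write $a(n)$ for the $n$th Fourier mode of $a$, so that $a(-1)a'$ is the Wick product. Brackets are superbrackets. A monomial in free fields denotes the corresponding monomial in creation modes, applied to the vacuum. We use the commutator formula, skew-symmetry and the Borcherds identity freely \cite{LeL}. A set $\Sigma$ {\it strongly generates} a vertex algebra $\cX$ if the monomials $a_1(-n_1)\cdots a_k(-n_k)1$, with $a_i\in\Sigma$ and $n_i\geq1$, span $\cX$. Let $C_2(\cX)$ be the span of all $a(-2)a'$. Then $R(\cX)=\cX/C_2(\cX)$ is a supercommutative ring, generated by any strong generating set.

\begin{lemma}\label{product}
The submodule generated by a vector $v$ in an $\cX$-module is spanned by the vectors $a(n)v$, $a\in\cX$. The subalgebra generated by two subalgebras $\cX_1,\cX_2\subset\cX$ is spanned by the elements $a_1(n)a_2$, $a_i\in\cX_i$.
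\end{lemma}

\begin{proof}
The first statement is Proposition 4.5.6 of \cite{LeL}. It shows that the span in the second statement is an $\cX_1$-module. By skew-symmetry this span is unchanged if $\cX_1$ and $\cX_2$ are exchanged, so it is also an $\cX_2$-module.
\end{proof}

\section{Recollections on the semi-infinite Weil complex}

From now on $G$ is simple of rank $r$, with maximal torus $T$ and Cartan subalgebra $\ft\subset\fg$. Fix a basis $\{\xi_i\}$ of $\sqrt{-1}\,Lie(G)$ which is orthonormal for the Killing form. The semi-infinite Weil complex $\cW=\cE\otimes\cS$ has odd generators $b^\xi,c^\xi\in\cE$ and even generators $\beta^\xi,\gamma^\xi\in\cS$, linear in $\xi\in\fg$. Writing $\beta^i$ for $\beta^{\xi_i}$ and so on, we have $\beta^i(0)\gamma^j=b^i(0)c^j=\delta_{ij}$. As in \cite{L}, put
$$\Theta^\xi_\cS=-\sum_i\beta^{[\xi,\xi_i]}\gamma^i,\qquad \Theta^\xi_\cE=\sum_i b^{[\xi,\xi_i]}c^i,\qquad \Theta^\xi_\cW=\Theta^\xi_\cS+\Theta^\xi_\cE,$$
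$$J=\sum_i:(\Theta^i_\cS+\tfrac12\Theta^i_\cE)c^i:,\qquad K=\sum_i\gamma^ib^i,\qquad D=J+K.$$
The currents $\Theta_\cS$ have level minus the Killing form. The modes $J(0)$ and $K(0)$ are anticommuting differentials, and $D(0)b^\xi=\Theta^\xi_\cW$. An element is {\it horizontal} if it is killed by all $b^\xi(n)$, $n\geq0$, and {\it basic} if it is also killed by all $\Theta^\xi_\cW(n)$, $n\geq 0$. By definition,
$$\bH^*_G(\C)=H^*(\cW_{bas},D(0)).$$
The algebra $\cW_{bas}$ is graded by the number of factors $b$, and its part of $b$-number zero is $\cS^{\fg[t]}$. The latter is killed by $J(0)$. It contains the ring $\cO=\C[\gamma]^G=H^*_G(pt)$ and the affine $\fsl$ currents
$$e=\tfrac12\sum_i\gamma^i\gamma^i,\qquad f=-\tfrac12\sum_i\beta^i\beta^i,\qquad v^h=\sum_i\beta^i\gamma^i.$$
Up to scalars, $e$ and $f$ are the elements $v^x$ and $v^y$ of \cite{L}.

Let $\cF(\fg)\subset\cW$ be generated by $\beta,\gamma,b,\partial c$. We use three gradings on it.
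$$\begin{array}{l|ccccc} &\beta&\gamma&b&\partial c&\partial\\ \hline
\text{weight}&1&0&1&1&1\\ \text{height } \hgt&0&1&1&1&1\\ \text{ghost number }\gh&0&0&-1&1&0\end{array}$$
The degree is the ghost number plus twice the difference of height and weight. We have $\hgt(a(n)a')=\hgt a+\hgt a'-n-1$, and the spaces of fixed weight and height are finite-dimensional. The part of weight $n$ is denoted by $[n]$. The {\it relative complex} $\cC=\cF(\fg)^G$ contains $\cW_{bas}$ and is stable under $J(0)$ and $K(0)$. Put
$$\cV=H^*(\cC,J(0)).$$
It inherits all three gradings, and $\cV[0]=\cO$. We write $\cV^{(j)}$ for the part of ghost number $j$.

Let $\tau$ be the zero mode of $-\frac12\sum_ic^i\partial c^i$. This derivation sends $b^i$ to $\partial c^i$ and kills the other generators. It commutes with $J(0)$, because $J(0)\sum_ic^i\partial c^i$ is a total derivative. Put $\tK=\tau K=\sum_i\gamma^i\partial c^i$. The derivations $K(0)$ and $\tK(0)=[\tau,K(0)]$ anticommute and square to zero, and their nonzero values on generators are
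$$K(0):\ \beta^i\mapsto -b^i,\ \ \partial c^i\mapsto\partial\gamma^i,\qquad\quad \tK(0):\ \beta^i\mapsto-\partial c^i,\ \ b^i\mapsto-\partial\gamma^i.$$
Define
$$\Box=K(0)\tK(0),\qquad P=K(0)f,\qquad \tP=\tK(0)f,\qquad X_n=\Box f^n\quad(n\geq1).$$
These elements, as well as $K=-K(0)v^h$ and $\tK$, are cocycles in $\cC$. We use the same letters for their classes. For a polynomial $a$ in the $\beta^i$,
\begin{equation}\label{box}
\Box a=-\sum_i\frac{\partial a}{\partial\beta^i}\,\partial\gamma^i+\sum_{i,j}\frac{\partial^2a}{\partial\beta^i\partial\beta^j}\,b^i\partial c^j.
\end{equation}
In particular, $L=X_1=\sum_i(\beta^i\partial\gamma^i-b^i\partial c^i)$ is the conformal vector. The element $X_n$ has weight $2n$, height $2$ and degree $4-4n$.

The same formulas define $\tau,K,\Box,f,X_n$, and so on, in the free field algebra $\cF=\cF(\ft)$. For $\cX=\cV$ or $\cF$, define a subalgebra
$$\overline\cX=\{a\in\cX\ |\ \gh a=0,\ \tau a=0,\ K(0)a=0\}.$$
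It contains every $X_n$, and its elements are also killed by $\tK(0)$. Hence
\begin{equation}\label{linear}
\Box(u(n)a)=u(n)\Box a,\qquad \Box(a(n)u)=(\Box a)(n)u\qquad (u\in\overline\cX,\ a\in\cX).
\end{equation}
By (\ref{box}), $X_m(1)f^n=2mnf^{m+n-1}$. Also $e(1)f^2$ is half the Laplacian of $f^2$. Therefore
\begin{equation}\label{recursion}
X_m(1)X_n=2mn\,X_{m+n-1},\qquad e(1)X_2\in\C^\times X_1.
\end{equation}
So a subalgebra containing $e$ and $X_2$ contains all the $X_n$.

On $\cF$, the operators $\tau$ and $\gh$ belong to a Lie algebra $\fs\cong\fsl$ of derivations, under which $b^i,\partial c^i$ form a doublet. We will see in Corollary \ref{simple} that $\fs$ also acts on $\cV$.

\begin{lemma}\label{clifford}
Let $\cX=\cV$ or $\cF$, and suppose that $\tau$ and $\gh$ extend to an action of $\fs$ preserving weight and height. Then $\Box$ commutes with $\fs$, and $\overline\cX[n]=\Box(\cX^\fs[n])$ for $n>0$.
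\end{lemma}

\begin{proof}
A linear map of finite-dimensional $\fs$-modules which commutes with $\tau$ and $\gh$ commutes with $\fs$. This applies to $\Box$, so $\Box\cX^\fs\subset\overline\cX\subset\cX^\fs$. We have $K(0)\tP=L=-\tK(0)P$ and $\tK(0)\tP=0$. Thus $\Box P(1)\tP(1)a=-n^2a$ for $a\in\overline\cX[n]$. Now project $P(1)\tP(1)a$ onto $\cX^\fs$.
\end{proof}

\section{Torsion and a filtration}

Fix homogeneous generators $p_1,\dots,p_r$ of $\cO$. We make $\cC$ and $\cV$ into modules over the polynomial ring $\cO$ by letting $p_i$ act as $p_i(-1)$.

\begin{lemma}\label{torsion}
Let $M\subset M'$ be subspaces of $\cV$, graded by weight and height, and stable under all modes of elements of $\cO$. Assume one of the following.
\begin{enumerate}
\item Both subspaces are stable under the modes of $f$.
\item Both are stable under the modes of $X_2$, and $M[0]=M'[0]$.
\end{enumerate}
Then $M'/M$ is a torsion-free $\cO$-module.
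\end{lemma}

\begin{proof}
Suppose not, and let $v\neq0$ be a homogeneous torsion vector of least weight. The modes $p_i(j)$, $j\geq0$, commute with $\cO$ and lower the weight, so they kill $v$. Choose a homogeneous $\delta\neq0$ in $\cO$ annihilating $v$. Multiplying $\delta$ by its complex conjugate, we may assume that it is nonnegative on the real span of the $\xi_i$, and has polynomial degree $d=2m>0$. Then $\delta(j)v=0$ for all $j\geq-1$.

Let $u$ be of the form $a$ or $\Box a$, where $a\in\C[\beta]^G$, and suppose that the modes of $u$ preserve $M$ and $M'$. We have $\delta(j)u=0$ for $j\geq d$, while $\delta(d-1)$ acts on $a$ as the differential operator $\delta(\partial/\partial\beta)$. The Borcherds identity for the function $z^{-1}(z-w)^{d-1}w^k$ gives
$$\big(\delta(d-1)u\big)(k-1)v=\sum_{i=0}^{d-1}(-1)^i\binom{d-1}{i}\delta(d-2-i)\,u(k+i)v.$$
Since heights are nonnegative and $\hgt u\leq2$, we have $u(k)v=0$ for $k\geq\hgt v+2$. By induction on $N$,
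\begin{equation}\label{gain}
\big(\delta(d-1)^Nu\big)(k)v=0\qquad\text{for }k\geq\hgt v+2-N.
\end{equation}

The constant $\delta(\partial/\partial\beta)^Nf^{mN}$ is a nonzero multiple of the integral of $\delta^N$ over the unit sphere, so it is nonzero. In case (1), take $u=f^{mN}$, $k=-1$ and $N$ large in (\ref{gain}). We get $v=0$. Next, $\delta(\partial/\partial\beta)^Nf^{mN+1}$ is an invariant quadratic with nonzero Laplacian, hence a nonzero multiple of $f$. In case (2), take $u=X_{mN+1}$, $k=1$ and $N$ large. We get $L(1)v=0$, so $v$ has weight zero. Both conclusions are contradictions.
\end{proof}

Fix a regular element $\mu\in\ft$ with $e(\mu)\neq0$. Grade $\cW$ by {\it order}, where $\gamma^i-\mu^i$ and $c^i$ have order $1$, $\beta^i$ and $b^i$ have order $-1$, and $\partial$ has order $0$. Orders add under all products. Let $\cC^{\geq j}$ consist of the elements of $\cC$ with no components of order less than $j$. This filtration induces one on $\cV$. We identify $\gr\cC$ with the span of the lowest order components, or {\it initial forms}, of elements of $\cC$.

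The gradients $\nabla p_i(\mu)$ form a basis of $\ft$ \cite{Ko}. Hence the initial forms of the $p_i-p_i(\mu)$ are affine coordinates on $\ft$, and $\gr\cC$ and $\gr\cV$ are modules over $\C[\ft]$. We write $\rk$ for the rank over $\cO$, or over $\C[\ft]$, as appropriate.

\begin{lemma}\label{graded}
There is a vertex algebra isomorphism $\gr\cV\cong\cF$, compatible with $\gh,\tau,K(0),\tK(0)$. It sends the initial form of $f$ to the element $f$ of $\cF$. For every $\cO$-submodule $M\subset\cV[n]$, we have $\rk M=\rk\gr M$.
\end{lemma}

\begin{proof}
Write $\cF(\fg)[n]=\C[\gamma]\otimes E_n$, where $E_n$ is the finite-dimensional span of the monomials with no undifferentiated $\gamma$. Then $\cC[n]$ is the space of equivariant polynomial maps $\fg\to E_n$. The part of $\Theta^\xi_\cW$ of order $-1$ is $\beta^{[\mu,\xi]}$. So the initial form of an element of $\cC$ does not involve the undifferentiated $\gamma^\xi$, $\xi\in\ft^\perp$. It is also $T$-invariant. Thus $\gr\cC[n]\subset\C[\ft]\otimes E_n^T$.

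Equality holds. Indeed, the map $G_\C/T_\C\times\ft\to\fg$ is \'etale along $G_\C/T_\C\times\{\mu\}$, and maps this subvariety isomorphically onto the closed orbit of $\mu$. So it identifies their infinitesimal neighborhoods. Since $G_\C$ is reductive, any polynomial map $\ft\to E_n^T$ agrees, to any prescribed order at $\mu$, with the restriction of an equivariant map.

The operator $J(0)$ has components of orders $0$ and $1$. The component $J_0$ of order $0$ is the zero mode of $\sum_i\beta^{[\mu,\xi_i]}c^i$. On $\gr\cC$ this is a Koszul differential. It kills the variables belonging to $\ft$. On those belonging to $\ft^\perp$, it maps the $\partial^kb$ isomorphically to the $\partial^k\beta$ for $k\geq0$, and the $\partial^k\gamma$ isomorphically to the $\partial^kc$ for $k\geq1$. Hence $H^*(\gr\cC,J_0)=\cF$. The initial forms of the cocycles
$$p_i-p_i(\mu),\qquad p_i(0)f,\qquad K(0)p_i(0)f,\qquad \tK(0)p_i(0)f$$
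generate $\cF$. It follows that $\gr\ker J(0)=\ker J_0$ on $\gr\cC$. So if the initial form of $u\in\cC$ is killed by $J_0$, we can raise the order of $u$ by subtracting a cocycle. When $J(0)u\neq0$ this process stops, and we obtain $\gr\operatorname{im}J(0)=\operatorname{im}J_0$. Therefore $\gr\cV\cong\cF$. The compatibilities hold because the four operators are homogeneous on $\cF(\fg)$ and preserve $\cF$, and because the part of $f$ belonging to $\ft^\perp$ is $J_0$-exact.

Any relation over $\cO$ gives a relation among initial forms. Thus $\rk M\geq\rk\gr M$ for every subquotient $M$ of $\cC[n]$. Modulo terms with fewer factors $\beta$, the operator $p_i(-1)$ is multiplication by $p_i$. Hence $\rk\cC[n]=\dim E_n^T=\rk\gr\cC[n]$, by \cite{Ko}. Consequently
$$\rk\cV[n]=\rk\cC[n]-2\rk J(0)\cC[n]\leq\rk\gr\cC[n]-2\rk J_0\gr\cC[n]=\rk\cF[n].$$
The inequalities for $M$ and for $\cV[n]/M$ add up to the opposite inequality, so both are equalities.
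\end{proof}

\begin{thm}\label{compare}
Let $M\subset M'$ be as in Lemma \ref{torsion}. If $\gr M=\gr M'$, then $M=M'$.
\end{thm}

\begin{proof}
Each weight space of $M'/M$ is torsion-free of rank zero.
\end{proof}

\begin{cor}\label{simple}
The vertex algebra $\cV$ is simple. It has a derivation $\sigma$, preserving weight and height, such that $(\tau,\gh,\sigma)$ is an $\fsl$-triple.
\end{cor}

\begin{proof}
We use case (1) of Theorem \ref{compare}. An ideal $I$ is graded by weight and height, since these gradings are given by $L(1)$ and $L(1)+v^h(0)$. Since $\cF$ is simple, $\gr I$ is $0$ or $\cF$, so $I$ is $0$ or $\cV$. The map $\tau^j:\cV^{(-j)}\to\cV^{(j)}$ is bijective on associated graded spaces. Applying the theorem to its kernel and image, we see that it is bijective. This defines $\sigma$. The products of $\cV$ commute with $\tau$ and $\gh$, and hence with $\sigma$.
\end{proof}

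\section{The free field algebra}

\begin{thm}\label{free}
The vertex algebra $\overline\cF$ is generated by $\gamma^1,\dots,\gamma^r$ and $X_2$.
\end{thm}

\begin{proof}
Indices now refer to an orthonormal basis of $\ft$. Let $\cU\subset\overline\cF$ be the subalgebra generated by these elements. Let $\cB$ be the polynomial ring in all $\partial^k\beta^i$, and put $\cM=\{a\in\cB\ |\ \Box a\in\cU\}$. We first show that $\cM=\cB$.

The space $\cM$ is stable under $\partial$. By (\ref{linear}), it is stable under every mode of $\cU$ which preserves $\cB$, in particular under $\gamma^i(0)=-\partial/\partial\beta^i$. Consider
$$D_{i,k}=\big(\Box(\beta^i\partial^{2k}\beta^i)\big)(2k+1).$$
On $\cB$, only the terms $-\partial\gamma^i\partial^{2k}\beta^i-\beta^i\partial^{2k+1}\gamma^i$ contribute. So $D_{i,k}$ is the derivation of the ring $\cB$ which multiplies $\partial^{m-1}\beta^j$ by
\begin{equation}\label{eigen}
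-\delta_{ij}\,m\Big(\prod_{l=1}^{2k}(m-l)+\prod_{l=1}^{2k}(m+l)\Big).
\end{equation}
It preserves $\cM$ as soon as $\beta^i\partial^{2k}\beta^i\in\cM$.

By (\ref{recursion}), $\cM$ contains all $f^n$. The second partial derivatives of $f^2$ span the quadratics $\beta^i\beta^j$, so the $D_{i,0}$ preserve $\cM$. These operators separate the monomials of $f^n$. Taking partial derivatives of those monomials, we obtain $\C[\beta^1,\dots,\beta^r]\subset\cM$.

Next fix $i$ and drop it from the notation. The element $\ell=-\frac12\Box\beta^2=\beta\partial\gamma-b\partial c$ lies in $\cU$, and
$$\ell(-1)\beta^2=\beta\partial^2\beta+\beta^3\partial\gamma-\beta^2b\partial c,\qquad \Box\beta^4=-4\beta^3\partial\gamma+12\beta^2b\partial c.$$
Hence
$$\beta\partial^2\beta=\ell(-1)\beta^2-\tfrac23(\partial\gamma)(-1)\beta^3+\tfrac1{12}\Box\beta^4.$$
Since $\Box^2=0$, this element lies in $\cM$. So $D_{i,1}$ preserves $\cM$. Its eigenvalue $-2m(m^2+2)$ is strictly concave for $m>0$, so it separates the monomials of $\partial^{2k}(\beta^2)$. Therefore $\beta\partial^{2k}\beta\in\cM$, and all $D_{i,k}$ preserve $\cM$.

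For $i=j$, the expression (\ref{eigen}) is an odd polynomial in $m$ of degree $2k+1$. A finite multiset of positive integers is determined by its odd power sums. So the $D_{i,k}$ separate all monomials of $\cB$, and $\cM$ is spanned by monomials. Every monomial occurs in some $\partial^Na$ with $a\in\C[\beta^1,\dots,\beta^r]$. Thus $\cM=\cB$.

The subalgebra generated by $\cU$ and $\cB$ contains $\beta^i,\gamma^i$ and all $\Box(\partial^k\beta^i\partial^l\beta^j)$. It therefore contains all the quadratics
$$\partial^kb^i\,\partial^{l+1}c^j+\partial^lb^j\,\partial^{k+1}c^i.$$
By the first fundamental theorem for $SL_2$, and induction on the number of odd factors, this subalgebra is $\cF^\fs$. By Lemma \ref{product}, $\cF^\fs$ is then spanned by elements $u(n)a$ with $u\in\cU$ and $a\in\cB$. Since $\Box(u(n)a)=u(n)\Box a\in\cU$, Lemma \ref{clifford} completes the proof.
\end{proof}

\section{The structure of $\bH^*_G(\C)$}

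For $a\in\cW_{bas}$, let $a_p$ be its component of $b$-number $p$. The map $a\mapsto a_0$ is a vertex algebra homomorphism, and $a_0$ is a cocycle in $\cC$ killed by $\tau$. We have $(D(0)a)_0=J(0)a_1$ and $(D(0)a)_1=K(0)a_0+J(0)a_2$. So we obtain a homomorphism
$$\pi:\bH^*_G(\C)\to\overline\cV,\qquad [a]\mapsto[a_0],$$
which preserves degree and weight and is the identity on $\cO$.

\begin{lemma}\label{lift}
The class $X_2$ lies in the image of $\pi$.
\end{lemma}

\begin{proof}
The operator $\Lambda=\sum_j\operatorname{ad}\xi_j\otimes\operatorname{ad}\xi_j$ is invertible on $Sym^2\fg$. Indeed, it is $-1$ on the invariant line, and its other eigenvalues are nonzero multiples of Vogel's parameters, none of which vanishes for a simple Lie algebra (see Section 1 of \cite{LM}). Regard the Hessian of $f^2$ as an equivariant map $t:Sym^2\fg\to\C[\beta]$. Put $s=t\circ\Lambda^{-1}$ and
$$u=\sum_{i,j}b^i(-1)\,\Theta^j_\cS(-1)\,s(\xi_i,\xi_j)\in\cC.$$
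This element is horizontal, and $\Theta_\cW^\eta(n)u=0$ for $n=0$ and for $n\geq2$. Since $\sum_j[[\eta,\xi_j],\xi_j]=\eta$, we have
\begin{align*}
\sum_j\Theta^\eta_\cS(1)\Theta^j_\cS(-1)s(\xi_i,\xi_j)&=\sum_j\Theta^{[\eta,\xi_j]}_\cS(0)s(\xi_i,\xi_j)-s(\xi_i,\eta)\\
&=\sum_js([[\eta,\xi_j],\xi_i],\xi_j)=\sum_js([\xi_j,\xi_i],[\xi_j,\eta])=t(\xi_i,\eta).
\end{align*}
Hence, for $n\geq0$,
$$b^\eta(n)D(0)u=\Theta^\eta_\cW(n)u=\delta_{n,1}\sum_it(\xi_i,\eta)b^i=-b^\eta(n)X_2,$$
where the last step uses (\ref{box}). So $X_2+D(0)u$ is horizontal. It is also $D(0)$-closed, and therefore basic. Its component of $b$-number zero is $X_2+J(0)u$.
\end{proof}

\begin{lemma}\label{weighttwo}
The space $\bH^0_G(\C)[2]$ is spanned by $\bL$.
\end{lemma}

\begin{proof}
A basic cocycle of degree $0$ and weight $2$ has the form $a_0+a_2$. Here $a_2$ is an invariant of type $\gamma bb$, and $(\fg\otimes\bigwedge^2\fg)^G$ is one-dimensional. If $a_2=0$, then $K(0)a_0=0$. On $\cS$, the operator $-K(0)$ is the de Rham differential in the variables $\partial^k\beta$. So $a_0$ is a polynomial in the $\partial^k\gamma$ of degree $0$ and weight $2$, and vanishes. The space of cocycles thus has dimension at most one.
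\end{proof}

\begin{thm}\label{general}
Let $G$ be a compact, connected, simple Lie group. The map $\pi$ is surjective, and its kernel $\cR_G$ is the largest graded ideal of $\bH^*_G(\C)$ which does not contain $\bL$. The quotient $\bH^*_G(\C)/\cR_G\cong\overline\cV$ has the following properties.
\begin{enumerate}
\item It is generated by $H^*_G(pt)$ and the class $X_2$, of degree $-4$ and weight $4$.
\item Its positive weight part $\overline\cV_+$ is an ideal, and is contained in every nonzero ideal. So its nonzero ideals correspond to the ideals of the ring $H^*_G(pt)$.
\item It has no finite strong generating set. Hence neither does $\bH^*_G(\C)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cU\subset\overline\cV$ be generated by $\cO$ and $X_2$. The subalgebra $\gr\cU\subset\cF$ contains the $\gamma^i$ and $X_2$. By Theorem \ref{free} and Lemma \ref{graded},
\begin{equation}\label{sandwich}
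\overline\cF\subset\gr\cU\subset\gr\overline\cV\subset\overline\cF.
\end{equation}
Case (2) of Theorem \ref{compare} gives $\cU=\overline\cV$. This proves (1), and $\pi$ is surjective by Lemma \ref{lift}.

By Lemma \ref{clifford}, $\overline\cV_+=\Box\cV^\fs$, which is an ideal by (\ref{linear}). Let $0\neq v\in\overline\cV$. Since $\cV$ is simple, it is spanned by the vectors $a(n)v$, $a\in\cV$. Projecting onto invariants, we see that $\cV^\fs$ is spanned by those with $a\in\cV^\fs$. Applying $\Box$, we find that $\overline\cV_+$ is spanned by vectors $(\Box a)(n)v$ with $\Box a\in\overline\cV$. This proves (2).

Since $\pi$ is surjective and $L\neq0$, Lemma \ref{weighttwo} shows that $\bL\notin\cR_G$. Let $I$ be a graded ideal not contained in $\cR_G$. By (2), $L\in\pi(I)$. So $I$ meets $\bH^0_G(\C)[2]$ nontrivially, and $\bL\in I$.

Finally, $\Box$ raises height by $2$, and every $p_i$ has height at least $2$. So all nonconstant homogeneous elements of $\overline\cV$ have height at least $2$, and their derivatives and Wick products have height at least $3$. The height two components of a strong generating set must therefore span the subspace of height two. This subspace contains all $X_n$, which have distinct weights and nonzero initial forms. This proves (3).
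\end{proof}

\begin{remark}
No set of fewer than $r+1$ homogeneous elements generates $\overline\cV$. The quotient $\cO$ requires $r$ generators of weight zero, and elements of weight zero generate a commutative subalgebra.
\end{remark}

\begin{remark}
The map $\Psi$ has a counterpart for $r\geq2$, with the same degrees and weights:
$$U(\fsl)\to\overline\cV,\qquad x^ay^sh^t\mapsto e(-1)^ae(0)^tX_{s+t+1}.$$
It is injective. The initial form of the right side is a nonzero multiple of $\Box(\partial_\mu^tf^{s+t+1})$, where $\partial_\mu$ is the derivative in $\beta$ along $\mu$. The polynomial $\partial_\mu^tf^{s+t+1}$ is divisible by $f^{s+1}$ and not by $f^{s+2}$. In a fixed degree and weight, $s$ determines $a$ and $t$, so these initial forms are independent by (\ref{box}).
\end{remark}

\section{The case $G=SU(2)$}

From now on $G=SU(2)$ and $\bH=\bH^*_{SU(2)}(\C)$. By Theorem 7.2 and Remark 7.3 of \cite{L}, $\cA=\cS^{\fg[t]}$ is the universal affine vertex algebra of level $-3/2$ generated by $e,f,v^h$. Let $M_p$ be its Weyl module with top of dimension $p+1$, so that $M_0=\cA$. These modules are irreducible (see Section 2.3 of \cite{CGL}). We use the following theorem of \cite{AKMPP}. Under the commuting actions of $\cA$ and $\Theta_\cS$,
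\begin{equation}\label{howe}
\cS=\bigoplus_{l\geq0}M_l\otimes N_l,
\end{equation}
where $N_l$ is the irreducible highest weight module of level $-4$ with top of dimension $2l+1$. The highest weight vector of the $l$th summand is $(\gamma^\theta)^l$, where $\theta\in\fg$ is a positive root vector.

The decomposition of $\cV$ in the next lemma agrees with the known decomposition of the small $N=4$ algebra at central charge $-9$ \cite{Ad}\cite{CGL}.

\begin{lemma}\label{rows}
The part of $H^*(\cW_{bas},J(0))$ of $b$-number $p$ is isomorphic to $M_p$. Its highest weight vector has weight $p(p+1)/2$ and height $p(p+3)/2$. It maps isomorphically onto $\cV^{(-p)}\cap\ker\sigma$.
\end{lemma}

\begin{proof}
Let $B=\sum_i:\Theta^i_\cS b^i:$. As recalled in Section 3 of \cite{L}, $B(1)$ preserves $\cW_{bas}$, and $J(0)B=-L_\cS-\omega_\cE$. Here $L_\cS$ is the Sugawara vector of $\Theta_\cS$, and $\omega_\cE=-\sum_ib^i\partial c^i$. So the operator $(L_\cS+\omega_\cE)(1)$ is null-homotopic on $(\cW_{bas},J(0))$. It is diagonalizable by (\ref{howe}), and hence its kernel computes the cohomology.

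Let $\bigwedge^p$ be the $p$th exterior power of the span of the $\partial^kb^\xi$. The part of $\cW_{bas}$ of $b$-number $p$ is $\bigoplus_lM_l\otimes(N_l\otimes\bigwedge^p)^{\fg[t]}$. Given a nonzero invariant in $N_l\otimes\bigwedge^p$, its component of least depth in $N_l$ is killed by the positive modes of $\Theta_\cS$, so it lies in the top. An invariant is therefore determined by its top component. On the top of $N_l$, $L_\cS(1)$ acts by $-l(l+1)/2$. Thus an invariant in our kernel determines a copy of the $(2l+1)$-dimensional $\fg$-module in the weight $l(l+1)/2$ part of $\bigwedge^p$. Each monomial of its highest weight vector has at least $l$ factors $\partial^kb^\theta$, so this vector is a multiple of $b^\theta\partial b^\theta\cdots\partial^{l-1}b^\theta$. Hence $l=p$, and the cohomology in $b$-number $p$ is either $0$ or $M_p$, with the stated weight and height.

The basic cocycle $:K\partial K\cdots\partial^{p-1}K:$ has initial form $b^\mu\partial b^\mu\cdots\partial^{p-1}b^\mu\neq0$ in $\cF$. So the cohomology is $M_p$, it is generated by this class, and it injects into $\cV$. The derivation $\sigma$ kills $\cA$, and it kills $K$ because $\gh K=-1$ and $\tau^2K=0$. Therefore $M_p\subset\cV^{(-p)}\cap\ker\sigma$.

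The rank of $\cV^{(-p)}[n]\cap\ker\sigma$ over $\cO=\C[e]$ is $\rk\cV^{(-p)}[n]-\rk\cV^{(-p-2)}[n]$. By Lemma \ref{graded} and the Jacobi triple product identity, these ranks have generating function
$$q^{p(p+1)/2}(1-q^{p+1})\prod_{n\geq1}(1-q^n)^{-3}.$$
A Poincar\'e--Birkhoff--Witt basis gives the same series for $M_p$. By case (1) of Lemma \ref{torsion}, the inclusion is an equality.
\end{proof}

Write $\cA(s,w)$ and $\bH(s,w)$ for the parts of degree $-4s$ and weight $w+2s$. On $\cA$, the number $w$ is the height.

\begin{thm}\label{sutwo}
The radical $\cR_{SU(2)}$ is zero. Hence $\pi$ identifies $\bH$ with $\overline\cV\subset\cA$, and $\bH$ is generated by $e$ and $\Psi(y)$. Moreover,
\begin{equation}\label{character}
\sum_{s,w}\dim\bH(s,w)\,z^sq^w=\frac{\sum_{p\geq0}(-1)^pq^{p(p+1)/2}\sum_{j=0}^p(z/q)^j}{\prod_{n\geq1}(1-zq^{n-1})(1-q^n)(1-z^{-1}q^{n+1})}.
\end{equation}
\end{thm}

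\begin{proof}
Identify $M_p$ with $\cV^{(-p)}\cap\ker\sigma$. We claim that the complex $M_0\to M_1\to\cdots$, with differential $K(0)$, is exact at $M_p$ for $p\geq1$. Fix a weight $n>0$. Since $M_p[n]=0$ for large $p$, we may use descending induction on $p$. Note that $\sigma P=0$ and $\sigma\tP=P$. Let $a\in M_p[n]$ be killed by $K(0)$. So is $P(1)a\in M_{p+1}[n]$, and by induction $P(1)a=K(0)a'$ with $a'\in M_p[n]$. Since $\sigma\tau a'=pa'$, the element
$$a''=\tP(1)a-\tfrac1pK(0)\tau a'$$
lies in $M_{p-1}$. It satisfies $K(0)a''=L(1)a=na$, which proves the claim.

By Lemma \ref{rows}, this complex is the first page of a spectral sequence of the double complex $\cW_{bas}$. The spectral sequence converges, since each degree and weight is finite-dimensional. So $\bH$ has the same graded dimension as $\ker(K(0)|_{M_0})=\overline\cV$, and the surjection $\pi$ is bijective. The operator $K(0)$ preserves weight and raises height by one, and (\ref{character}) is the resulting Euler characteristic of the Weyl modules. Finally, (\ref{character}) gives $\dim\bH(1,2)=1$, so $\Psi(y)$ is a nonzero multiple of $X_2$.
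\end{proof}

By Theorem \ref{general}(2), any vertex algebra homomorphism out of $\bH$, such as the chiral Chern--Weil map of an $SU(2)$-manifold, is either injective or zero in all positive weights.

\section{Strong generators for $\bH^*_{SU(2)}(\C)$}

Define
$$Y_n=e(0)X_{n+1}\in\bH(n-1,3),\qquad Z=e(0)Y_3\in\bH(1,4),$$
and let $\Sigma=\{e,Z\}\cup\{X_n,Y_n\ |\ n\geq1\}$. Let $\cT$ be the span of the monomials $a_1(-n_1)\cdots a_k(-n_k)1$ with $a_i\in\Sigma$ and $n_i\geq1$. Call an element of $\cT$ {\it decomposable} if it is a combination of monomials other than $1$ and the elements of $\Sigma$.

Expanding (\ref{character}), we find the following values of $\dim\bH(s,w)$. Apart from the constants, there is nothing else in height at most $4$.
$$\begin{array}{c|cccc} &s=-2&s=-1&s=0&s\geq1\\ \hline w=2&0&1&1&1\\ w=3&0&1&2&2\\ w=4&1&2&4&5\end{array}$$
We also have $\dim\bH(0,5)=7$ and $\dim\bH(0,6)=14$. Furthermore, $\dim\cA(n,1)=2$ for $n\geq1$, and $\dim\cA(n,2)=6$ for $n\geq2$. By Lemma \ref{clifford}, $\Box:\cA(n,w)\to\bH(n-1,w+2)$ is surjective in positive weight.

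We identify $R(\cA)$ with $\C[x,y,h]$, where $x,y,h$ are the images of $e,f,v^h$. The image of an element in this ring is its {\it symbol}. Put $\Delta=2xy+\frac12h^2$. By the table, $X_1,X_2,X_3$ are proportional to the classes of $L,H_4,H_6$ written out in Section 9 of \cite{L}. Their symbols are thus nonzero multiples of $\Delta,\Delta y,\Delta y^2$, and those of $Y_1,Y_2$ are nonzero multiples of $\Delta h,\Delta yh$. These are also their leading terms for the Poincar\'e--Birkhoff--Witt filtration of $\cA$, whose associated graded ring consists of the differential polynomials in $x,y,h$.

\begin{lemma}\label{low}
The space $\cT$ contains $\bH(0,5)$ and all $\bH(s,w)$ with $w\leq4$. No element of $\Sigma$ is a combination of derivatives and Wick products of elements of $\bH$ of positive height.
\end{lemma}

\begin{proof}
Height $2$ is clear. In height $3$, the elements $\partial f^n$ and $e(0)f^{n+1}$ form a basis of $\cA(n,1)$. So $\partial X_n,Y_n$ form a basis of $\bH(n-1,3)$. The space $\bH(-1,3)$ is spanned by $\partial e$.

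Comparing symbols and dimensions, we see that modulo derivatives, the spaces $\bH(s,4)$ with $s\leq0$ are spanned by $e^2$, $e(-1)X_1$, $e(-1)X_2$ and $X_1(-1)X_1$. Likewise $\bH(0,5)$ is spanned modulo derivatives by $e(-1)Y_2$, $X_1(-1)Y_1$ and $e(-2)X_2$. Indeed, the first two have independent symbols. The third has symbol zero, and its leading term $\Delta y\,\partial x$ is not a total derivative.

Next consider $\bH(n-1,4)$ for $n\geq3$. The free field OPEs give
$$[L(-1),f(-1)]=0,\qquad [P(j),\tP(k)]=(k-j)f(j+k-1),$$
and $f$ commutes with $P$ and $\tP$. We claim that
$$v_1=e(-1)f^{n+1},\qquad v_2=\partial(e(0)f^{n+1}),\qquad v_3=f(-1)^nL=L(-1)f^n,$$
$$v_4=f(-1)^{n-1}P(-1)\tP,\qquad v_5=f\,\partial^2(f^{n-1}),\qquad v_6=\partial^2(f^n)$$
form a basis of $\cA(n,2)$. They lie in $\cV^\fs=\cA$. The operator $f(0)^2$ kills all of them except $v_1$. The pair $(f(0),f(1))$ kills $v_4,v_5,v_6$, and takes $v_2$ and $v_3$ to the independent vectors
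$$2(n+1)\big(\partial(f^{n+1}),f^{n+1}\big),\qquad \big(\tfrac1{n+1}\partial(f^{n+1}),2f^{n+1}\big).$$
The operator $P(1)\tP(1)$ kills $v_5,v_6$ and takes $v_4$ to $-4f^{n+1}$. Since $v_5$ and $v_6$ are independent, the claim follows.

For all $m$ we have $X_m=mf(-1)^{m-1}L+m(m-1)f(-1)^{m-2}P(-1)\tP$. For $g=f^{n-1}$, skew-symmetry gives $g(-1)L=L(-1)g+(n-2)\partial^2g$. Hence
$$X_{n+1}=(n+1)(v_3+nv_4),\qquad g(-1)X_2=2v_3+2v_4+2(n-2)v_5.$$
As $n\geq3$, these two vectors can replace $v_4$ and $v_5$ in the basis. Now apply $\Box$, which kills $X_{n+1}$. We find that $\bH(n-1,4)$ is spanned by derivatives and by $e(-1)X_{n+1}$, $X_1(-1)X_n$ and $X_{n-1}(-1)X_2$.

There remains $\bH(1,4)$. Let $\epsilon:\cV\to\C$ be the coefficient of the vacuum. For reasons of grading, $\epsilon$ vanishes on the images of $\partial$, $L(-1)$, $e(-1)$, $e(0)$, $K(0)$, $\tK(0)$ and $K(1)$. The element $e$ commutes with $K$ and $\tK$, and
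$$[K(j),\tK(k)]=(j-k)e(j+k-1),\qquad [e(j),L(-1)]=(j-1)e(j-2).$$
Together with $[a(j),\partial]=ja(j-1)$, these rules show that the functionals
$$\lambda_1=\epsilon\circ\big(4e(1)e(3)-3e(2)^2\big),\qquad \lambda_2=\epsilon\circ\big(e(1)K(2)\tK(2)-\tfrac12e(2)^2\big)$$
vanish on $\partial\cA+e(-1)\cA+e(0)\cA$, and that
$$\lambda_1(L(-1)f^2)=8\epsilon(e(1)^2f^2)\neq0,\qquad\lambda_1(X_3)=0,\qquad\lambda_2(X_3)=-4\epsilon(e(1)^3f^3)\neq0.$$
The symbols of $e(-1)f^3$ and $e(0)^2f^4$ are independent. So these two elements, with $L(-1)f^2$ and $X_3$, form a basis of $\cA(2,2)$ modulo $\partial\cA(2,1)$. Applying $\Box$, we see that $\bH(1,4)$ is spanned by $\partial\bH(1,3)$, $e(-1)X_3$, $X_1(-1)X_2$ and $Z$. By skew-symmetry, the first three account for all derivatives and Wick products in this space. They span at most four of its five dimensions, so $Z$ is not in their span.
\end{proof}

\begin{lemma}\label{closed}
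The space $\cT$ is a vertex subalgebra of $\bH$.
\end{lemma}

\begin{proof}
It is stable under $\partial$. We show by induction on $N$ that $u(n)v\in\cT$ for all $n\geq-1$ and all monomials $u,v$ with $\hgt u+\hgt v=N$.

We first reduce to the case $u,v\in\Sigma$ and $n\geq0$. A decomposable monomial is either a derivative, or is proportional to $a(-1)v'$, where $a=\partial^ka'$ with $a'\in\Sigma$ and $v'$ is a nonconstant monomial. For $n\geq0$,
$$u(n)\partial v'=\partial(u(n)v')+nu(n-1)v',$$
$$u(n)a(-1)v'=a(-1)u(n)v'+\sum_{j=0}^n\binom nj(u(j)a)(n-1-j)v'.$$
Both lie in $\cT$ by induction. By skew-symmetry, this settles $n\geq0$ whenever $u$ or $v$ is decomposable. For $n=-1$, use a second induction on the number of factors of $u$, and the identity
$$(a(-1)u')(-1)v=\sum_{j\geq0}\big(a(-1-j)u'(j-1)v+u'(-2-j)a(j)v\big).$$

Now let $u,v\in\Sigma$ and $n\geq0$, so that $N\leq8$. Products of height at most $4$ lie in $\cT$ by Lemma \ref{low}. This covers $N\leq5$, and $N=6$ with $n\geq1$.

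Let $N=6$ and $n=0$. We have $e(0)Z\in\bH(0,5)\subset\cT$. Hence $e(0)$ maps every element of height $4$ into $\cT$. Next,
$$Y_i(0)Y_j=e(0)Y_i(0)X_{j+1}-(e(0)Y_i)(0)X_{j+1}.$$
If $i\neq3$, then $e(0)Y_i\in\bH(i-2,4)$ is decomposable, so both terms lie in $\cT$. Skew-symmetry gives the case $j\neq3$, and it expresses $Y_3(0)Y_3$ through derivatives of elements of height at most $4$. It now follows that
$$X_i(0)Z=e(0)X_i(0)Y_3-(e(0)X_i)(0)Y_3\in\cT.$$

Finally let $N=7$ or $8$. We may take $v=Z$ and $u=e(0)u'$ with $u'\in\Sigma$. Then
$$u(n)Z=e(0)u'(n)Z-u'(n)e(0)Z.$$
By induction $u'(n)Z\in\cT$, and it is decomposable unless its height is at most $4$. The element $e(0)Z$ is decomposable, since it has height $5$. So both terms lie in $\cT$.
\end{proof}

In the following, $\Psi$ is the map obtained from the recursion in the proof of Lemma 8.4 of \cite{L}.

\begin{thm}\label{strong}
The set $\Sigma$ is a minimal strong generating set for $\bH^*_{SU(2)}(\C)$. So is
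$$\{e,\ \Psi(yh^2)\}\cup\{\Psi(y^s),\ \Psi(y^sh)\ |\ s\geq0\}.$$
\end{thm}

\begin{proof}
The subalgebra $\cT$ contains $e$ and $X_2$, so it is $\bH$ by Theorem \ref{sutwo}. The elements of $\Sigma$ lie in distinct spaces $\bH(s,w)$, so minimality follows from Lemma \ref{low}.

By the table, $\Psi(y^s)$ is a nonzero multiple of $X_{s+1}$. As in Lemma \ref{weighttwo}, a basic cocycle $a_0+a_2$ is determined by $a_2$ up to a polynomial in the $\partial^k\gamma$. In positive weight and degree at most zero, this polynomial vanishes. The recursion in \cite{L} is stated for the components $a_2$, and it therefore holds for the classes. It says that for $t\geq1$, the class $\Psi(y^sh^t)$ is a nonzero multiple of $e(0)\Psi(y^{s+1}h^{t-1})$, plus a multiple of $e(-1)\Psi(y^{s+1}h^{t-2})$ if $t\geq2$. Hence $\Psi(y^sh)\in\C^\times Y_{s+1}$ and $\Psi(yh^2)\in\C^\times Z+\C\,e(-1)X_3$.
\end{proof}

\section{The Zhu algebra and irreducible modules}

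We refer to \cite{DK} for the Zhu algebra $\Zhu(\cX)$ of a vertex algebra graded by weight. It is a quotient $a\mapsto[a]$ of $\cX$, filtered by weight, and $R(\cX)$ maps onto its associated graded ring. Passing to the lowest weight space gives a bijection from the irreducible positive energy $\cX$-modules to the irreducible $\Zhu(\cX)$-modules. We call a module {\it graded} if it admits a grading compatible with the degree on $\cX$. The bijection preserves this property.

We have $\Zhu(\cA)=U(\fsl)$, where $x=[e]$, $h=[v^h]+\frac32$ and $y=[f]$ have weights $0,1,2$. The associated graded ring is $R(\cA)$. The lowest weight space $\cA[0]=\C[e]$ is the Verma module with lowest $h$-eigenvalue $\frac32$, and its annihilator is generated by
$$\Omega=xy+yx+\tfrac12h^2+\tfrac38.$$
The inclusion $\bH\subset\cA$ induces a homomorphism $\rho:\Zhu(\bH)\to U(\fsl)$.

\begin{thm}\label{zhu}
\begin{enumerate}
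\item The image of $\rho$ is $\C[x]\oplus\Omega U(\fsl)$, and $u\mapsto\rho[\Psi(u)]$ is a bijection from $U(\fsl)$ onto $\Omega U(\fsl)$.
\item The kernel of $\rho$ consists of the elements killed on the left by a power of $[e]$.
\item The irreducible graded positive energy modules of $\bH^*_{SU(2)}(\C)$ are the trivial module $\C$, and one module for each irreducible weight module $N$ of $\fsl$ on which $\Omega\neq0$. The latter has lowest weight space $N$, and its lowest conformal weight is the value of $\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The positive weight part of $\bH$ is an ideal, so it acts by zero on $\bH[0]=\cA[0]$ and is mapped into $\Omega U(\fsl)$. Considering degree and weight, we get $\rho[X_n]=c_n\Omega y^{n-1}$. Since $L$ has symbol $\Delta$, we have $c_1=1$. To see that $c_n\neq0$, apply $X_n(2n-1)$ to the vector $\sum_j(\partial e^n/\partial\gamma^j)b^j$ in the lowest weight space of $M_1$. Only the second sum in (\ref{box}) contributes. By Euler's formula, the result is a nonzero multiple of
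$$\sum_i\frac{\partial}{\partial\gamma^i}\Big(f^{n-1}(\partial/\partial\gamma)\,e^n\Big)b^i,$$
and hence of $K$.

By the recursion above, $\Psi(y^sh^t)$ is a nonzero multiple of $e(0)^tX_{s+t+1}$ modulo $e(-1)\bH$. By construction, $\Psi(x^ay^sh^t)$ agrees with $e^a(-1)\Psi(y^sh^t)$ up to a polynomial of positive weight in the $\partial^ke$. So the symbol of $\Psi(x^ay^sh^t)$ is a nonzero multiple of $\Delta x^ay^sh^t$ modulo $\Delta x^{a+1}\C[x,y,h]$. These symbols form a basis of $\Delta\C[x,y,h]$, which proves (1).

(2) We first show that the kernel of $R(\bH)\to R(\cA)$ is torsion over $\C[e]$. In weight $n>0$, the image of this map has rank $\lfloor n/2\rfloor$ by (1). By (\ref{sandwich}), $\gr\bH=\overline\cF$ and $\gr C_2(\bH)\supset C_2(\overline\cF)$. By Lemma \ref{graded}, it suffices to show that $\rk R(\overline\cF)[n]\leq\lfloor n/2\rfloor$.

Put $W_m=\Box\beta^m$. By (\ref{box}) and (\ref{linear}), the span of $\gamma$, the $W_m$ with $m\geq2$, and their derivatives is closed under the nonnegative products. By Theorem \ref{free}, these elements strongly generate $\overline\cF$. Let $m,m'\geq2$ and $k=m+m'-2$. Then $W_m(-1)\beta^{m'}$ lies in the span of
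$$\beta^{k+1}\partial\gamma,\qquad\beta^kb\partial c,\qquad\beta^{k-1}\partial^2\beta,\qquad\beta^{k-2}(\partial\beta)^2.$$
By triangularity, this is also the span of $\gamma(-2)\beta^{k+1}$, $W_{k+2}$, $W_2(-1)\beta^k$ and $\partial^2(\beta^k)$. Applying $\Box$, we get $W_mW_{m'}\in\C W_2W_k$ in $R(\overline\cF)$. So $R(\overline\cF)[n]$ is spanned over $\C[\gamma]$ by the $\lfloor n/2\rfloor$ elements $W_2^iW_{n-2i}$ with $n-2i\geq2$, as required.

It follows that if $a\in\ker\rho$ has filtration degree $n$, then $[e]^ka$ has smaller filtration degree for large $k$. By induction, $a$ is killed by a power of $[e]$. The converse holds because $U(\fsl)$ is a domain.

(3) We need one relation in $R(\bH)$. The elements
$$e(-3)X_2,\qquad X_1(-3)X_1,\qquad e(-2)Y_2,\qquad X_1(-2)Y_1$$
have leading terms proportional to $\Delta y\,\partial^2x$, $\Delta\,\partial^2\Delta$, $\Delta yh\,\partial x$ and $\Delta h\,\partial\Delta$. No nontrivial combination of these is a total derivative: setting $x=1$ excludes the second and fourth, and the variational derivative in $h$ then excludes the others. Together with $\partial\bH(0,5)$, they span an $11$-dimensional subspace of $C_2(\bH)\cap\bH(0,6)$. Since $\dim\bH(0,6)=14$, the image of $\bH(0,6)$ in $R(\bH)$ is spanned by $X_1^3$, $eX_1X_2$ and $e^2X_3$, whose symbols are independent. In particular,
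$$Y_1^2\in\C X_1^3+eR(\bH).$$

Apart from $e$, $X_1$ and $Y_1$, all elements of $\Sigma$ have negative degree. So modulo the left ideal $\Zhu(\bH)[e]$, the degree zero part of $\Zhu(\bH)$ is spanned by the elements $[X_1]^i$ and $[X_1]^i[Y_1]$. Modulo $U(\fsl)x$, their images under $\rho$ are polynomials in $h$ of the distinct degrees $2i$ and $2i+3$. Hence the degree zero part of $\ker\rho$ lies in $\Zhu(\bH)[e]$.

Let $N$ be an irreducible graded $\Zhu(\bH)$-module. If $[e]$ is injective on $N$, then $\ker\rho$ acts by zero, by (2). Otherwise $[e]$ kills some homogeneous $v\neq0$. The graded submodule $(\ker\rho)v$ then vanishes in the degree of $v$, so it is zero. Since $v$ generates $N$, again $\ker\rho$ acts by zero.

Thus $N$ is an irreducible module over $\C[x]\oplus\Omega U(\fsl)$, and the central element $\Omega=\rho[L]$ acts by a scalar. Suppose the scalar is zero. Then the square of the ideal $\Omega U(\fsl)$ kills $N$, and hence so does the ideal itself. So $N$ is an irreducible graded $\C[x]$-module, which is trivial. If the scalar is nonzero, inverting $\Omega$ shows that the action extends uniquely to $U(\fsl)$. Conversely, an irreducible $\fsl$-module with $\Omega\neq0$ stays irreducible over the image of $\rho$. Finally, an irreducible $\fsl$-module is graded exactly when it is a weight module, because $2h$ minus the degree operator commutes with $\fsl$ and is therefore a scalar.
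\end{proof}

\end{document}
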